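\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dH}[1]{d_{\mathcal{H}^{#1}_1}}
\newcommand{\ms}{\mu^\star}
\newcommand{\dist}{\operatorname{dist}}

\title{Integral Probability Metrics on immersed manifolds:\\ sharp interpolation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

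\begin{abstract}
For probability measures with $\beta$-smooth densities, bounded below, on closed submanifolds of positive reach, St\'ephanovitch proved that the H\"older Integral Probability Metrics (IPMs) satisfy $\dH{\gamma}\lesssim \dH{\eta}^{(\beta+\gamma)/(\beta+\eta)}$ for $1\le\gamma<\eta$, up to logarithmic factors. We prove this inequality with no logarithm. The densities may vanish, and the manifolds may have a boundary and cross themselves. We also obtain the optimal exponent for all $0<\gamma<\eta$ when the density and the manifold have unrelated regularities. The geometric obstruction is self-tangency. If the two supports have at most $k$ and $l$ mutually tangent branches, the inequality holds for every $\eta>\gamma$ exactly when $\gamma\ge\min(k+l-1,2k,2l)$. If $k,l\ge2$, it holds for all large $\eta$ exactly when $\gamma>1$. Finally, we find the optimal exponent when one manifold is embedded and the other is an arbitrary immersion, and we apply this to smooth generators under no geometric constraint.
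\end{abstract}

\noindent\textbf{Keywords:} integral probability metrics, interpolation inequality, immersed manifolds, self-intersections, method of moments.

\section{Introduction}

A common way to fit a probability measure to data is to minimize an Integral Probability Metric \citep{muller}. When the test functions range over the unit ball $\cH^s_1$ of a H\"older space on $\R^p$, this is the distance
\[
\dH{s}(\mu,\ms)=\sup_{h\in\cH^s_1}\int h\,d(\mu-\ms).
\]
On bounded sets, $\dH{1}$ is equivalent to the Wasserstein distance $W_1$. Larger values of $s$ give weaker distances, which are easier to estimate from a sample. It is therefore useful to bound a strong distance $\dH{\gamma}$ by a power of a weak one $\dH{\eta}$, $\eta>\gamma$. For arbitrary measures the best power is $\gamma/\eta$. For compactly supported $\beta$-smooth Lebesgue densities, mollification gives
\begin{equation}\label{eq:intro}
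\dH{\gamma}(\mu,\ms)\le C\,\dH{\eta}(\mu,\ms)^{\frac{\beta+\gamma}{\beta+\eta}}.
\end{equation}
Inequalities of this kind go back to Hardy, Landau and Littlewood; see \citet{bkz} for versions in Nikolskii classes.

Data in high dimension are often modelled by a density on an unknown submanifold \citep{divol,tang}. Two such measures are typically mutually singular, and mollification alone no longer gives \eqref{eq:intro}. \citet{sal} obtained \eqref{eq:intro} up to logarithms for embedded tori and $\eta=\beta+1$. \citet{steph} extended it to all $1\le\gamma\le\eta$, again with a power of $\log(1+1/\dH{\eta})$. That theorem assumes that $\beta\ge1$, that both supports are closed $(\beta+1)$-smooth submanifolds of the same dimension with reach bounded below, and that both densities are bounded below. It is, to our knowledge, the best available result. Its hypotheses have a cost: to apply it, \citet{steph25} has to glue the charts of a generative estimator into an embedded manifold. They also exclude the intersecting and stratified supports studied by \citet{ab} and \citet{mtl}.

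In this paper we remove the logarithm and determine which of the hypotheses are needed. The lower bound on the densities, the reach, the absence of boundary and the restriction $\beta\ge1$ can all be dropped. What matters is whether a support has two branches that are close both in position and in direction. We also describe what happens when it does.

Our proofs replace wavelets, transport maps and the diffeomorphism between the supports by local polynomial approximation, a standard tool in manifold estimation \citep{al}. From \citet{sal} and \citet{steph} we keep the splitting into a manifold distance and a density distance, and the use of test functions that are linear in the normal direction. For tangent branches we use a comparison of finitely supported measures through their moments. This idea comes from the theory of finite mixtures \citep{hk,wy}, where the orders $2k-1$ and $2k$ already appear.

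Section~\ref{sec:prelim} gives the setting and the results. Section~\ref{sec:walk} derives the theorems from a few intermediate estimates, which are proved in the appendices. Section~\ref{sec:appli} treats push-forward measures, and Section~\ref{sec:ex} contains the examples that prove optimality.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Setting}

Fix $p\ge1$, regularities $0<\alpha\le\beta$ and an integer $K\ge2\vee\alpha$. The manifolds will have regularity $\beta+1$ and the densities regularity $\alpha$. The restriction $\alpha\le\beta$ is natural, since Jacobians of changes of charts have regularity $\beta$. For $s>0$ and $r=\lceil s\rceil-1$, put
\[
\|h\|_s=\max_{j\le r}\|\nabla^jh\|_\infty+\sup_{z\ne z'}\frac{|\nabla^rh(z)-\nabla^rh(z')|}{|z-z'|^{s-r}},
\qquad \cH^s_K=\{h:\|h\|_s\le K\}.
\]
For integer $s$, \citet{steph} uses $C^s$ functions instead. The two IPMs are equivalent, by mollification.

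We measure the regularity of densities in $L^1$. Let $E_n(f,A)=\inf_{\deg P\le n}\int_A|f-P|$, the infimum being over polynomials. We write $f\in\cN^\alpha_K(\R^d)$ if
\[
\|f\|_{L^1}\le K\quad\text{and}\quad\int_{\R^d}E_K\big(f,B(x,t)\big)\,dx\le Kt^{d+\alpha}\quad\text{for all }t>0 .
\]
This is the description of the Nikolskii space $B^\alpha_{1,\infty}$ by oscillations \citep{triebel}, but we only use the definition. By Taylor's formula, every compactly supported $\alpha$-H\"older function lies in $\cN^\alpha_K$ for some $K$.

\begin{definition}
Let $1\le d\le p$ and $\Phi(x)=O(x,g(x))$, where $O$ is an orthogonal matrix and $g\in\cH^{\beta+1}_K(\R^d,\R^{p-d})$. Let $f\ge0$. The measure $\Phi_\#(f\,dx)$, of \emph{dimension} $d$ and \emph{carrier} $\Phi(\R^d)$, is called
\begin{itemize}
\item a \emph{sheet} if $f\in\cN^\alpha_K$;
\item a \emph{half-sheet} if $f=a\mathbf 1_{\{\psi>0\}}$ with $a\in\cN^\alpha_K$, $\psi\in\cH^{\beta+1}_K$ and $|\psi|+|\nabla\psi|\ge1/K$.
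\end{itemize}
Several sheets or half-sheets are \emph{tangent in a ball $B$} if each carrier has a point in $B$ such that the tangent spaces at these points are pairwise at distance less than $1/K$. The distance between subspaces is $\|\pi_T-\pi_{T'}\|$, where $\pi_T$ is the orthogonal projection onto $T$.
\end{definition}

\begin{definition}
Let $\mu$ be a probability measure supported in $B(0,K)$. We write
\begin{itemize}
\item $\mu\in\cE^d$ (\emph{embedded}) if on every ball $B$ of radius $1/K$ it coincides with one sheet of dimension $d$;
\item $\mu\in\cT^d$ (\emph{no self-tangency}) if on every such ball it coincides with a sum of at most $K$ sheets or half-sheets of dimension $d$, of which at most one is a half-sheet and no two are tangent in $B$;
\item $\mu\in\cS_k$, for $1\le k\le K$, if on every such ball it coincides with a sum of at most $K$ sheets of arbitrary dimensions, of which no $k+1$ are tangent in $B$. We write $\mu\in\cS^d_k$ if all the sheets have dimension $d$.
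\end{itemize}
\end{definition}

Thus $\cE^d\subset\cS_1^d\subset\cT^d$, and the class $\cS_K$ puts no condition on the way the sheets meet. The measures considered by \citet{steph} belong to $\cE^d$, with $\alpha=\beta$ and a larger $K$. More generally, let $\iota$ be a $(\beta+1)$-smooth immersion of a compact manifold $\mathcal M$, and let $\mu$ be the image of an $\alpha$-H\"older probability density. If $\mathcal M$ is closed and $x\mapsto(\iota(x),\operatorname{Im}\nabla\iota(x))$ is at most $k$-to-one, then $\mu\in\cS_k^d$ for $K$ large, by compactness. If $\mathcal M$ has a boundary, this map is injective and $\iota$ is injective on the boundary, then $\mu\in\cT^d$ for $K$ large.

\subsection{Main results}

In all statements $0<\gamma<\eta$. The positive constants $C,c$ depend only on $p,\alpha,\beta,K,\gamma,\eta$ and may change from line to line.

\begin{theorem}\label{thm:main}
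For all $\mu,\ms\in\cT^d$,
\[
\dH{\gamma}(\mu,\ms)\le C\,\dH{\eta}(\mu,\ms)^{\theta},\qquad
\theta=\min\left\{\frac{\alpha+\gamma}{\alpha+\eta},\ \frac{\gamma+\beta(\gamma\wedge1)}{\eta+\beta(\eta\wedge1)}\right\}.
\]
\end{theorem}

For $\gamma\ge1$ we have $\theta=\frac{\alpha+\gamma}{\alpha+\eta}$, so that $\alpha=\beta$ gives exactly \eqref{eq:intro}. For $\gamma<1$ and $\alpha=\beta$ we recover the exponents of \citet{steph}, also without logarithm. For $\gamma<1<\eta$ and $\alpha<\beta$, either term of the minimum can be the smaller one. A competition of the same kind between density and support appears in the minimax rates of \citet{tang}.

We next allow self-tangencies. For $1\le k,l\le K$, set
\[
m=m(k,l)=\min(k+l-1,\,2k,\,2l),\qquad M=2^{k+l}m .
\]

\begin{theorem}\label{thm:tangent}
The inequality $\dH{\gamma}(\mu,\ms)\le C\,\dH{\eta}(\mu,\ms)^{\frac{\alpha+\gamma}{\alpha+\eta}}$ holds in each of the following cases:
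\begin{itemize}
\item[(i)] $\mu\in\cS_k$, $\ms\in\cS_l$ and $\gamma\ge m$;
\item[(ii)] $\mu\in\cS_k^d$, $\ms\in\cS_l^d$, $\gamma>1$ and $\eta>M\frac{\beta+\gamma}{\gamma-1}$.
\end{itemize}
\end{theorem}

The condition $\gamma\ge1$ in \citet{steph} is the case $k=l=1$ of (i), which also covers unions of manifolds of different dimensions. With $k=l=K$, part (ii) needs no hypothesis on the self-intersections. If one of the measures is embedded, we can treat every pair $(\gamma,\eta)$.

\begin{theorem}\label{thm:onesided}
For all $\mu\in\cS_K$ and $\ms\in\cE^d$,
\[
\dH{\gamma}(\mu,\ms)\le C\,\dH{\eta}(\mu,\ms)^{\theta'},\qquad\theta'=\min\left\{\theta,\ \frac{\gamma\wedge2}{\eta\wedge2}\right\}.
\]
\end{theorem}

The three exponents, and both thresholds on $\gamma$ in Theorem~\ref{thm:tangent}, are optimal. Say that an exponent $\vartheta$ is \emph{attained} on a class of pairs if the class contains a sequence with $0<\dH{\eta}\to0$ and $\dH{\gamma}\ge c\,\dH{\eta}^{\vartheta}$. No larger exponent is then valid on that class, even up to logarithms.

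\begin{theorem}\label{thm:opt}
Let $d<p$ and let $K$ be large enough.
\begin{itemize}
\item[(a)] The exponents $\frac{\alpha+\gamma}{\alpha+\eta}$ and $\theta$ are attained on $\cE^d\times\cE^d$, and $\theta'$ is attained on $\cS^d_2\times\cE^d$.
\item[(b)] If $\gamma<\eta\le m(k,l)$, the exponent $\gamma/\eta$ is attained on $\cS^d_k\times\cS^d_l$.
\item[(c)] If $\gamma\le1$, the exponent $\frac{\gamma(\beta+1)}{\eta+\beta(\eta\wedge3)}$, which is smaller than $\frac{\beta+\gamma}{\beta+\eta}$, is attained on $\cS^d_2\times\cS^d_2$.
\end{itemize}
\end{theorem}

Take $\alpha=\beta$ and consider \eqref{eq:intro} on $\cS^d_k\times\cS^d_l$. By Theorems~\ref{thm:tangent} and~\ref{thm:opt}, it holds for all $\eta>\gamma$ if and only if $\gamma\ge m(k,l)$. When $k,l\ge2$, it holds for all large $\eta$ if and only if $\gamma>1$. In particular, the bound on the Wasserstein distance fails for every $\eta$ once both supports may have self-tangencies. We do not determine the best exponent in the remaining range, namely $m\ge2$ and $\gamma<m<\eta$ outside Theorems~\ref{thm:tangent}(ii) and~\ref{thm:onesided}. We have not tried to optimize $M$.

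\subsection{Rescaled norms and additional notations}

For $t\in(0,1]$ and a finite signed measure $\xi$, put
\[
\|h\|_{s,t}=\|h(t\,\cdot)\|_s,\qquad\|\xi\|_{-s,t}=\sup\Big\{\int h\,d\xi:\|h\|_{s,t}\le1\Big\},\qquad\|\xi\|_{-s}=\|\xi\|_{-s,1}.
\]
Then $\|\xi\|_{-s,t}\le t^{-s}\|\xi\|_{-s}$, and $\|\xi\|_{-s',t}\le C\|\xi\|_{-s,t}$ for $s\le s'$.

Let $\cD_t$ be the grid of cubes of side $t$ in $\R^d$. A cube $Q$ has centre $x_Q$, and $LQ$ is its dilation by $L\ge1$ about $x_Q$. Given orthonormal coordinates $z=(x,y)\in\R^d\times\R^{p-d}$ and $A\subset\R^d$, let $N_t(\xi,A)$ be the supremum of $\int h\,d\xi$ over the $h$ supported in $A\times\R^{p-d}$ with $\|h\|_{\eta,t}\le1$. For $f\in\cN^\alpha_K$ we have
\begin{equation}\label{eq:sums}
\sum_{Q\in\cD_t}N_t(\xi,LQ)\le C_L\|\xi\|_{-\eta,t},\qquad\sum_{Q\in\cD_t}E_K(f,LQ)\le C_Lt^\alpha .
\end{equation}
For the first bound, add up the test functions, whose supports have bounded overlap. For the second, note that $LQ\subset B(x,L\sqrt d\,t)$ for all $x\in Q$.

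Finally, $\zeta$ denotes a smooth function with values in $[0,1]$, equal to $1$ on the unit ball and supported in the ball of radius $2$.

\section{Walk-through of the proofs}\label{sec:walk}

Let $\delta=\dH{\eta}(\mu,\ms)$. Since $\dH{\gamma}\le2$, we may assume that $0<\delta\le1/2$. We write
\[
\Delta_t=t^\alpha+t^{-\eta}\delta,\qquad t_1=\delta^{\frac1{\alpha+\eta}},\qquad\text{so that }\Delta_{t_1}=2t_1^\alpha .
\]

\subsection{The classical inequality}

The first step holds for all measures. It isolates the small scales.

\begin{lemma}\label{lem:split}
For every finite signed measure $\nu$, every $t\in(0,1]$ and every $s>0$,
\begin{align}
\|\nu\|_{-\gamma}&\le Ct^{\gamma-\eta}\|\nu\|_{-\eta}+Ct^\gamma\|\nu\|_{-\gamma,t},\label{eq:split1}\\
\|\nu\|_{-\gamma}&\le Ct^{\gamma-\eta}\|\nu\|_{-\eta}+C_s\sum_{j\ge0}(2^{-j}t)^\gamma\|\nu\|_{-s,2^{-j}t}.\label{eq:split2}
\end{align}
\end{lemma}

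The proof is in Appendix~\ref{app:split}. Taking $t=\delta^{1/\eta}$ in \eqref{eq:split1} gives the universal bound
\begin{equation}\label{eq:trivial}
\dH{\gamma}(\mu,\ms)\le C\delta^{\gamma/\eta}.
\end{equation}
To reach the exponent $\frac{\alpha+\gamma}{\alpha+\eta}$, it suffices instead to show that $\|\mu-\ms\|_{-\gamma,t_1}\le Ct_1^\alpha$.

\subsection{Reduction to graphs with a common direction}

We localize and sort the sheets by tangent direction. The key point is (iii) below: in any ball, there is a ball of comparable size on which a test function can be made to see only one direction.

\begin{lemma}\label{lem:model}
Let $\mu,\ms$ belong to any of the classes above. Then $\mu-\ms$ is a sum of at most $C$ measures $\nu=\nu^+-\nu^-$ with $0\le\nu^+\le\mu$, $0\le\nu^-\le\ms$ and $\|\nu\|_{-\eta}\le C\delta$. Each of them is a sum $\nu=\sum_G\nu_G$ over at most $2K$ \emph{groups} $G$ with the following properties.
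\begin{itemize}
\item[(i)] The group $G$ has a dimension $d$ and orthonormal coordinates $(x,y)\in\R^d\times\R^{p-d}$ in which
\[
\nu_G=\sum_{i\in G}s_i\,(\mathrm{Id},g_i)_\#(f_i\,dx),\qquad\|\nabla g_i\|_\infty\le1,\qquad\nabla g_i\in\cH^\beta_C,\qquad|g_i(0)|\le C.
\]
Here $s_i=1$ for the terms of $\nu^+$ and $s_i=-1$ for those of $\nu^-$. The terms of a given sign come from distinct sheets or half-sheets that are tangent in a ball of radius $1/K$.
\item[(ii)] We have $0\le f_i=a_i\mathbf 1_{\Omega_i}$, where $a_i\in\cN^\alpha_C$ is supported in $B(0,C)$. Either $\Omega_i=\R^d$, or the term comes from a half-sheet and there is a unit vector $\mathbf n_i$ with the following property. In any orthonormal coordinates $(x',x_d)$ whose last axis makes an angle at most $\pi/4$ with $\mathbf n_i$, we have $\Omega_i=\{x_d>b_i(x')\}$ with $\nabla b_i\in\cH^\beta_C$.
\item[(iii)] Let $\nu^{(d)}$ be the sum of the $\nu_{G'}$ of dimension at most $d$. For $t\le1$, every ball $B\subset\R^d$ of radius $t/2$ contains a ball $B'$ of radius $ct$ such that $N_t(\nu_G,B')\le CN_t(\nu^{(d)},B)$.
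\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:model}. From now on $\nu$ is one of these measures, and our task is to bound $\|\nu\|_{-\gamma}$.

\subsection{A manifold distance and a density distance: proof of Theorem~\ref{thm:main}}

Let $\mu,\ms\in\cT^d$. For $\eta\le1$ we have $\theta=\gamma/\eta$ and \eqref{eq:trivial} applies, so assume that $\eta>1$. Each group has at most one term of each sign. Adding, if necessary, a term with zero density on the same graph, we can write
\[
\nu_G=(\mathrm{Id},g)_\#(f\,dx)-(\mathrm{Id},g^\star)_\#(f^\star dx),\qquad u=g-g^\star .
\]
For every $s>0$,
\begin{equation}\label{eq:decomp}
\|\nu_G\|_{-s,t}\le\|f-f^\star\|_{L^1}+C\int f\,\big(1\wedge|u|/t\big)^{s\wedge1}dx .
\end{equation}
The next two propositions bound these terms. They are proved in Appendix~\ref{app:transverse}.

\begin{proposition}\label{prop:manifold}
For every $t\in(0,1]$ there is a Borel set $H_t\subset\R^d$ such that
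\[
\int_{\R^d\setminus H_t}f\le Ct^\alpha,\qquad\int_{H_t}f\,(t\wedge|u|)\le C\big(t^{\beta+1}+t^{1-\eta}\delta\big).
\]
\end{proposition}

\begin{proposition}\label{prop:density}
For every $t\in(0,1]$, we have $\|f-f^\star\|_{L^1}\le C\Delta_t$.
\end{proposition}

Proposition~\ref{prop:manifold} is what replaces a lower bound on the density. The set $H_t$ is made of the cubes where $f$ is close to a polynomial in relative error, and the other cubes carry little mass.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\gamma\ge1$, then \eqref{eq:decomp} and the two propositions give $\|\nu\|_{-\gamma,t}\le C\Delta_t$. We conclude by \eqref{eq:split1} with $t=t_1$.

Let now $\gamma<1<\eta$. By \eqref{eq:split1}, \eqref{eq:decomp} and Proposition~\ref{prop:density},
\[
\|\nu\|_{-\gamma}\le Ct_1^{\alpha+\gamma}+C\sum_G\int f\,(t_1\wedge|u|)^\gamma .
\]
Put $t_2=\delta^{1/(\beta+\eta)}\ge t_1$ and $\tau_j=(2^{-j}t_2)\vee t_1$. Let $J\le C\log(1/\delta)$ be the first index with $\tau_J=t_1$, and let $A_j=H_{\tau_j}\setminus\bigcup_{i<j}H_{\tau_i}$ for $0\le j\le J$. The complement of $\bigcup_jA_j$ lies outside $H_{t_1}$, so it contributes at most $Ct_1^{\alpha+\gamma}$ to the integral.

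We have $\int_{A_0}f\le1$, and $\int_{A_j}f\le C\tau_{j-1}^\alpha\le C\tau_j^\alpha$ for $j\ge1$. Since $\tau_j\le t_2$, we also have $\tau_j^{\beta+1}\le\tau_j^{1-\eta}\delta$. H\"older's inequality on each $A_j$ therefore gives
\[
\int f\,(t_1\wedge|u|)^\gamma\le Ct_1^{\alpha+\gamma}+Ct_2^{\gamma(\beta+1)}+C\delta^\gamma\sum_{j=1}^J\tau_j^{\,e},\qquad e=\alpha(1-\gamma)-\gamma(\eta-1).
\]
If $e<0$, the last term is at most $C\delta^\gamma t_1^e=Ct_1^{\alpha+\gamma}$. If $e\ge0$, it is at most $C\delta^\gamma\log(1/\delta)\le Ct_2^{\gamma(\beta+1)}$, because $\eta>1$. Both $t_1^{\alpha+\gamma}$ and $t_2^{\gamma(\beta+1)}$ are at most $\delta^\theta$.
\end{proof}

\subsection{Tangent sheets: proof of Theorem~\ref{thm:tangent}}

Let $\mu\in\cS_k$ and $\ms\in\cS_l$. Above each point $x$, a group defines a signed measure with at most $k$ positive and $l$ negative atoms. Such a measure is controlled by its moments of order at most $m$. The individual sheets cannot be told apart by smooth test functions, but these moments are regular in $x$ and can be tested. This leads to the following estimate, proved in Appendix~\ref{app:moments}.

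\begin{proposition}\label{prop:moments}
Let $G$ be a group of dimension $d$ and let $0<\epsilon\le t\le1$. If $h$ is a Borel function with $\|h(x,\cdot)\|_{m,\epsilon}\le1$ for every $x$, then
\[
\Big|\int h\,d\nu_G\Big|\le C\Big(t^\alpha+\frac{t^{\beta+1}}{\epsilon}+\Big(\frac t\epsilon\Big)^M\|\nu^{(d)}\|_{-\eta,t}\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
(i) Take $\epsilon=t$. Since $\eta\ge m$, we get $\|\nu_G\|_{-\eta,t}\le C(t^\alpha+\|\nu^{(d)}\|_{-\eta,t})$ for every group of dimension $d$. Summing over these groups shows that $\|\nu^{(d-1)}\|_{-\eta,t}$ obeys the same bound. As $\nu^{(p)}=\nu$, descending induction gives $\|\nu^{(d)}\|_{-\eta,t}\le C\Delta_t$ for every $d$. Hence, whenever $\eta\ge m$, every group satisfies
\begin{equation}\label{eq:fibre}
\Big|\int h\,d\nu_G\Big|\le C\Delta_t\,\sup_x\|h(x,\cdot)\|_{m,t}.
\end{equation}
For $\gamma\ge m$ this gives $\|\nu\|_{-\gamma,t}\le C\Delta_t$, and we conclude by \eqref{eq:split1} with $t=t_1$.

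(ii) Here $\nu^{(d)}=\nu$. Let $b=M/(\eta-M)$. The assumption on $\eta$ says that $b>0$ and $b(\beta+1)<\gamma-1$. For $q\ge1$, take $\epsilon=t_1/q$ and $t=t_1q^b$, so that $(t/\epsilon)^Mt^{-\eta}\delta=t_1^\alpha$. If $t\le1$, Proposition~\ref{prop:moments} gives
\[
\|\nu\|_{-m,\,t_1/q}\le Ct_1^\alpha\,q^{1+b(\beta+1)} .
\]
If $t>1$, the same bound is trivial, since $t_1^\alpha q^{b\alpha}>1$. By \eqref{eq:split2} at the scale $t_1$ with $s=m$,
\[
\|\nu\|_{-\gamma}\le Ct_1^{\alpha+\gamma}\sum_{j\ge0}2^{j(1+b(\beta+1)-\gamma)}\le Ct_1^{\alpha+\gamma}.\qedhere
\]
\end{proof}

\subsection{One embedded manifold: proof of Theorem~\ref{thm:onesided}}

The extra ingredient is a bound on the mean squared distance to the embedded manifold. It uses only the positivity of $\nu^+$, and is proved in Appendix~\ref{app:square}.

\begin{proposition}\label{prop:square}
Suppose that $\nu^-$ is carried by a single graph $y=g^\star(x)$ as in Lemma~\ref{lem:model}(i). Then
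\[
\int|y-g^\star(x)|^2\,d\nu^+\le C\Big(\delta+\delta^{\frac{2\beta+2}{\beta+\eta}}\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Here $m=m(K,1)=2$. Theorem~\ref{thm:tangent}(i) covers $\gamma\ge2$ and \eqref{eq:trivial} covers $\eta\le2$, so let $\gamma<2<\eta$. A group with no negative term has total mass at most $C\Delta_t$, by \eqref{eq:fibre} with $h=1$.

At most one group $G$ has a negative term. Let $g^\star$ be the corresponding map, and let $\|h\|_{\gamma,t}\le1$. Let $T_x$ be the Taylor polynomial of $h(x,\cdot)$ at $g^\star(x)$ of degree $\lceil\gamma\rceil-1$, and put $\tilde h(x,y)=\zeta((y-g^\star(x))/t)\,T_x(y)$. Then
\[
\|\tilde h(x,\cdot)\|_{2,t}\le C,\qquad|h-\tilde h|\le Ct^{-\gamma}|y-g^\star(x)|^\gamma .
\]
Applying \eqref{eq:fibre} to $\tilde h$ gives $t^\gamma\|\nu\|_{-\gamma,t}\le Ct^\gamma\Delta_t+C\int|y-g^\star(x)|^\gamma d\nu^+$. By \eqref{eq:split1} with $t=t_1$, H\"older's inequality and Proposition~\ref{prop:square},
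\[
\|\nu\|_{-\gamma}\le C\Big(\delta^{\frac{\alpha+\gamma}{\alpha+\eta}}+\delta^{\frac\gamma2}+\delta^{\frac{\gamma(\beta+1)}{\beta+\eta}}\Big)\le C\delta^{\theta'}.\qedhere
\]
\end{proof}

\section{A direct application: generators without geometric constraints}\label{sec:appli}

The inequality of \citet{sal} compares two push-forwards of the uniform measure $\lambda$ on the torus $\mathbb T^d$. Both maps must be embeddings, with lower bounds on the reach and on the differential. For large enough $\eta$, nothing of the kind has to be imposed on the candidate map.

\begin{corollary}\label{cor:gen}
Let $\ms\in\cE^d$ satisfy $\ms(B(z,r))\le Kr^d$ for all balls. For every $F\in\cH^{\beta+1}_K(\mathbb T^d,\R^p)$,
\[
\dH{\gamma}(F_\#\lambda,\ms)\le C\,\dH{\eta}(F_\#\lambda,\ms)^{\theta'} .
\]
In particular, if $\alpha=\beta$ and $\eta\ge\beta+2$, then \eqref{eq:intro} holds for $\mu=F_\#\lambda$ and all $\gamma\in[1,\eta)$.
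\end{corollary}

\begin{proof}
Let $c_1>0$ be small and $r=c_1^{1/(\beta\wedge1)}$. Suppose that $\nabla F(x_0)$ has a singular value at most $c_1$ at some point $x_0$. Then $F(B(x_0,r))$ lies within distance $Cc_1r$ of a $(d-1)$-dimensional disc of radius $Cr$, with $C$ independent of $c_1$. Take a smooth cutoff $h$ equal to $1$ on this neighbourhood and supported in the neighbourhood twice as thick. The latter is covered by $Cc_1^{1-d}$ balls of radius $c_1r$, so
\[
\int h\,d(F_\#\lambda-\ms)\ge(c-Cc_1)r^d .
\]
Fix $c_1$ so that the right-hand side is positive. Then $\dH{\eta}(F_\#\lambda,\ms)\ge c$, and the claim is trivial.

Otherwise, all singular values of $\nabla F$ exceed $c_1$ everywhere. The torus is then covered by $C$ balls that $F$ maps diffeomorphically onto pieces of graphs. A partition of unity writes $F_\#\lambda$ as a sum of $C$ sheets with $\beta$-H\"older densities, and Theorem~\ref{thm:onesided} applies with a larger $K$.

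For the last claim, note that $\frac{\beta+\gamma}{\beta+\eta}\le\frac\gamma2$ when $\gamma\ge1$ and $\eta\ge\beta+2$.
\end{proof}

Let $\ms_n$ be the empirical measure of a sample from $\ms$. Suppose that $\hat\mu$ minimizes $\dH{\eta}(\cdot,\ms_n)$ over a family of such push-forwards that contains $\ms$. Then $\dH{\eta}(\hat\mu,\ms)\le2\dH{\eta}(\ms_n,\ms)$, and Jensen's inequality gives
\[
\mathbb E\,\dH{\gamma}(\hat\mu,\ms)\le C\big(\mathbb E\,\dH{\eta}(\ms_n,\ms)\big)^{\theta'} .
\]
The same argument applies to minimization over $\cT^d$, with the exponent $\theta$.

\section{Examples: proof of Theorem~\ref{thm:opt}}\label{sec:ex}

All the examples lie in $\R^{d+1}\subset\R^p$, with coordinates $(x,y)\in\R^d\times\R$. They are mixtures of H\"older densities, bounded below, on closed manifolds. Let $\bar\mu$ be the uniform probability measure on a smooth closed hypersurface that coincides with $\{y=0\}$ near $[0,1]^d\times\{0\}$.

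\subsection{An oscillating density}

Let $\psi\in C_c^\infty((0,1)^d)$ be nonzero, small enough, and orthogonal to the polynomials of degree at most $\eta$. For $t=1/n$, put $\psi_t(x)=\sum_{j\in\{0,\dots,n-1\}^d}\psi(x/t-j)$. Take $\ms=\bar\mu$, and obtain $\mu$ by adding $t^\alpha\psi_t(x)\,dx$ on the flat part. Taylor's formula on each small cube gives $\dH{\eta}\le Ct^{\alpha+\eta}$. The test function $t^\gamma\psi_t(x)$ gives $\dH{\gamma}\ge ct^{\alpha+\gamma}$. So $\frac{\alpha+\gamma}{\alpha+\eta}$ is attained on $\cE^d\times\cE^d$.

\subsection{Oscillating sheets}

This is a variant of the oscillating circle of \citet{steph}, symmetrized so that it works for every $\eta$. Given probability measures $\mu_0,\dots,\mu_m$, we form the probability measures
\begin{equation}\label{eq:binom}
\mu=2^{1-m}\sum_{i\text{ even}}\binom mi\mu_i,\qquad\ms=2^{1-m}\sum_{i\text{ odd}}\binom mi\mu_i .
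\end{equation}
Let $m\in\{1,3\}$, let $\chi\in C_c^\infty((0,1)^d)$ be nonzero, and put $u(x)=t^{\beta+1}\chi(x)\sin(x_1/t)$. Let $\mu_i$ be the image of $\bar\mu$ when each point $(x,0)$ of the flat cube is moved to $(x,(2i-m)u(x))$. For small $t$, the pair \eqref{eq:binom} lies in $\cE^d\times\cE^d$ if $m=1$, and in $\cS_2^d\times\cS_2^d$ if $m=3$.

Let $\|h\|_\eta\le1$. The numbers $c_j=\sum_i(-1)^i\binom mi(2i-m)^j$ vanish for $j<m$. They also vanish for even $j$, by the symmetry $i\mapsto m-i$. Taylor's formula in $y$ gives
\[
\Big|\int h\,d(\mu-\ms)\Big|\le C\sum_{\substack{m\le j<\eta\\ j\text{ odd}}}t^{(\beta+1)j}\Big|\int\partial_y^jh(x,0)\,\chi(x)^j\sin^j(x_1/t)\,dx\Big|+Ct^{(\beta+1)\eta}.
\]
For odd $j$, $\sin^j$ is a trigonometric polynomial with mean zero. It is integrated against a compactly supported function of regularity $\eta-j$, so the integral is $O(t^{\eta-j})$. Hence $\dH{\eta}\le Ct^{\eta+\beta(\eta\wedge m)}$.

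For $\gamma\le1$, the test function $1\wedge\dist(\cdot,\operatorname{supp}\ms)^\gamma$ gives $\dH{\gamma}\ge c\int|u|^\gamma\ge ct^{\gamma(\beta+1)}$. The case $m=3$ proves (c). The case $m=1$, together with the first example, shows that $\theta$ is attained.

\subsection{Parallel sheets}

Assume that $k\ge l$, let $m=m(k,l)$, and let $\mu_i$ be uniform on the sphere of radius $1+i\epsilon$. If $k=l$, then $m=2l-1$ and each measure in \eqref{eq:binom} uses $l$ spheres. If $k>l$, then $m=2l$ and they use $l+1$ and $l$ spheres. In both cases $(\mu,\ms)\in\cS_k^d\times\cS_l^d$.

The integral $\int h\,d(\mu-\ms)$ is a constant times an $m$-th finite difference, with step $\epsilon$, of the spherical mean of $h$. Hence $\dH{s}\le C\epsilon^{s\wedge m}$ for every $s>0$. The reverse inequality follows by testing $\epsilon^s\zeta(2(|z|-1)/\epsilon)$ if $s\le m$, and $(|z|-1)^m\zeta(4(|z|-1))$ if $s>m$. So the exponent $\frac{\gamma\wedge m}{\eta\wedge m}$ is attained. This proves (b). For $(k,l)=(2,1)$, the measure $\ms$ lives on a single sphere and $m=2$, which completes the proof of (a). \qed

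\appendix

\section{Proofs of the reductions}

\subsection{Proof of Lemma~\ref{lem:split}}\label{app:split}

Let $\|h\|_\gamma\le1$ and $r=\lceil\gamma\rceil-1$. Take $\varrho\in C_c^\infty(\R^p)$ with integral $1$ and vanishing moments of orders $1,\dots,r$, and put $h_t=h*t^{-p}\varrho(\cdot/t)$. Then $\|h_t\|_\gamma\le C$, and Taylor's formula gives
\[
\|\nabla^j(h-h_t)\|_\infty\le Ct^{\gamma-j}\quad(j\le r),\qquad\|\nabla^jh_t\|_\infty\le C_jt^{\gamma-j}\quad(j>r).
\]
Treating the cases $|z-z'|\le t$ and $|z-z'|>t$ separately in the H\"older quotients, we obtain
\[
\|h_t\|_\eta\le Ct^{\gamma-\eta},\qquad\|h-h_t\|_{\gamma,t}\le Ct^\gamma,\qquad\|h_{t/2}-h_t\|_{s,t}\le C_st^\gamma .
\]
The decompositions $h=h_t+(h-h_t)$ and $h=h_t+\sum_{j\ge0}(h_{2^{-j-1}t}-h_{2^{-j}t})$ give the two claims. \qed

\subsection{Local polynomial approximation}

Let $Q\subset\R^d$ be a cube or a ball of diameter comparable to $t$, and let $B\subset Q$ be a ball of radius at least $ct$. By scaling and compactness, polynomials $P,\tilde P$ of degree at most $C$ satisfy, with sup norms taken on $Q$,
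\begin{equation}\label{eq:poly}
\|P\|_\infty\le Ct^{-d}\|P\|_{L^1(B)},\qquad\|\nabla^jP\|_\infty\le Ct^{-j}\|P\|_\infty,\qquad\|P\|_\infty\|\tilde P\|_\infty\le C\|P\tilde P\|_\infty .
\end{equation}
A \emph{bump on $B$} is a function $\omega\in C_c^\infty(B)$ with values in $[0,1]$, equal to $1$ on the concentric ball of half the radius, and such that $\|\omega\|_{\eta,t}\le C$. The notation $E_C$ means that the degree is a large enough constant.

\begin{lemma}\label{lem:read}
For $Q,B$ as above and $w\in L^1(Q)$, there is $\phi\in C_c^\infty(B)$ with $\|\phi\|_{\eta,t}\le1$ and
\[
\|w\|_{L^1(Q)}\le CE_C(w,Q)+C\int\phi\,w .
\]
\end{lemma}

\begin{proof}
Let $P$ be a best approximation of $w$ in $L^1(Q)$. If $P=0$, take $\phi=0$. Otherwise take $\phi=c\,\omega P/\|P\|_\infty$, with $\omega$ a bump on $B$. By \eqref{eq:poly}, $\|\phi\|_{\eta,t}\le1$ and $\int\phi P\ge c\|P\|_{L^1(Q)}$. Replacing $P$ by $w$ on both sides costs at most $CE_C(w,Q)$.
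\end{proof}

\begin{lemma}\label{lem:stable}
Let $f\in\cN^\alpha_C(\R^d)$ and $w\in\cH^\beta_C$. Let $\Psi$ be a $C$-bi-Lipschitz diffeomorphism of $\R^d$ with $\nabla\Psi\in\cH^\beta_C$. Then $w\cdot(f\circ\Psi)\in\cN^\alpha_{C'}$ for a constant $C'$.
\end{lemma}

\begin{proof}
The $L^1$ bound is clear, and it settles the scales $t>1$. Let $t\le1$ and $B=B(x,t)$. Let $\tilde w,\tilde\Psi$ be the Taylor polynomials of $w,\Psi$ at $x$. On $B$ we have $|w-\tilde w|\le Ct^\beta$ and $|\Psi-\tilde\Psi|\le Ct^{\beta+1}$. Both $\Psi(B)$ and $\tilde\Psi(B)$ lie in $B_1=B(\Psi(x),Ct)$.

Let $P$ be a best approximation of $f$ in $L^1(B_1)$, so that $\|P\|_{L^1(B_1)}\le2\|f\|_{L^1(B_1)}$. By \eqref{eq:poly},
\[
\int_B\big|w\,(f\circ\Psi)-\tilde w\,(P\circ\tilde\Psi)\big|\le CE_C(f,B_1)+Ct^\beta\|f\|_{L^1(B_1)} .
\]
Integrate in $x$ and use $\alpha\le\beta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:model}}\label{app:model}

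\emph{Localization.} Let $\rho\le1/K$ be a small constant, chosen at the end. Take a smooth partition of unity on the closed ball of radius $K$, made of at most $C$ functions $\chi$, each supported in a ball $B_0$ of radius $\rho$. Put $\nu^+=\chi\mu$ and $\nu^-=\chi\ms$. Then $\|\nu\|_{-\eta}\le C\delta$, and $\nu$ is a signed sum of at most $2K$ terms $\chi\,(\Phi_i)_\#(f_i\,dx)$.

Discard the terms whose carrier misses $B_0$. For the others, pick $x_i$ with $\Phi_i(x_i)\in B_0$, and let $T_i$ be the tangent space at that point. Absorb $\chi\circ\Phi_i$ into the density, using Lemma~\ref{lem:stable}. The density is now supported in $B(x_i,2\rho)$.

Let $\ell_i$ be the affine Taylor polynomial of $\Phi_i$ at $x_i$. Replace $\Phi_i$ by $\ell_i+\zeta((\cdot-x_i)/2\rho)(\Phi_i-\ell_i)$. This does not change the measure. It keeps $\nabla\Phi_i\in\cH^\beta_C$ and ensures that
\[
\|\nabla\Phi_i-\nabla\ell_i\|_\infty=O(\epsilon_0),\qquad\epsilon_0=\rho^{\beta\wedge1}.
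\]
Here and below, the constant in $O(\cdot)$ does not depend on $\rho$. Let $\Gamma_i$ be the new carrier.

Consider a half-sheet. If $\psi$ has no zero in $B(x_i,2\rho)$, it has become a sheet. Otherwise $|\nabla\psi|\ge1/K$ at such a zero, and we flatten $\psi$ in the same way outside the ball of radius $4\rho$ around that zero.

\emph{Groups.} Link $i$ and $j$ when $\|\pi_{T_i}-\pi_{T_j}\|<\tau:=1/(2K^2)$, and let the groups be the connected components. Within a group, the spaces $T_i$ are pairwise at distance less than $1/K\le1/2$. In particular they have a common dimension $d$, and the tangency claim in (i) holds.

Choose one of these spaces, $T$, as the $x$-space. For small $\rho$, the map $\pi_T\circ\Phi_i$ is a small Lipschitz perturbation of an invertible affine map. Its inverse $\Psi_i$ therefore satisfies the hypotheses of Lemma~\ref{lem:stable}. The map $\Phi_i\circ\Psi_i$ has the form $(\mathrm{Id},g_i)$, and its differential is $(\pi_T|_{T_i})^{-1}+O(\epsilon_0)$. Hence $\|\nabla g_i\|_\infty\le1/\sqrt3+O(\epsilon_0)\le1$.

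The new density is the old one composed with $\Psi_i$ and multiplied by $|\det\nabla\Psi_i|$, so Lemma~\ref{lem:stable} applies to it. For a half-sheet, $\nabla(\psi\circ\Psi_i)$ stays within $O(\epsilon_0)$ of a fixed vector, whose length is bounded below independently of $\rho$. Let $\mathbf n_i$ be its direction and apply the implicit function theorem. This proves (i) and (ii). From now on, $\Phi_i$ denotes $(\mathrm{Id},g_i)$.

\emph{Proof of (iii).} Let $i\in G$, and let $j\notin G$ have dimension at most $d$. There are unit vectors $e\in T_i$ and $e'\perp T_j$ with $\langle e,e'\rangle\ge\tau$. Indeed, if the dimensions are equal, then $\|\pi_{T_j^\perp}\pi_{T_i}\|=\|\pi_{T_i}-\pi_{T_j}\|\ge\tau$. If they are not, $T_i$ meets $T_j^\perp$ nontrivially.

The carrier $\Gamma_j$ is the graph of a map $\varphi_j:T_j\to T_j^\perp$ with slope $O(\epsilon_0)$. So the function $F(z)=\langle e',z-\varphi_j(\pi_{T_j}z)\rangle$ vanishes on $\Gamma_j$, and $\nabla F=e'+O(\epsilon_0)$. For $v=\pi_Te$ we have $\partial_v\Phi_i=e+O(\epsilon_0)$. Fix $\rho$ so small that $F$ is $2$-Lipschitz and $\partial_v(F\circ\Phi_i)\ge\tau/2$ everywhere. By Fubini's theorem,
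\[
\big|\{x\in B:\dist(\Phi_i(x),\Gamma_j)\le4c_1t\}\big|\le Cc_1t^d\qquad\text{for every }c_1>0 .
\]
For $c_1$ small, some point $x_0$ of the concentric half of $B$ avoids these sets for all pairs $(i,j)$. Put $B'=B(x_0,c_1t)$. Then $\bigcup_{i\in G}\Phi_i(B')$ is at distance at least $2c_1t$ from all the carriers $\Gamma_j$ under consideration.

Choose $\chi_1$ equal to $1$ on the first set and to $0$ on these carriers, with $\|\chi_1\|_{\eta,t}\le C$. If $h$ is supported in $B'\times\R^{p-d}$, then $\int h\,d\nu_G=\int h\chi_1\,d\nu^{(d)}$. This proves (iii). \qed

\section{Proofs in the absence of self-tangency}\label{app:transverse}

Write $f=a\mathbf 1_\Omega$ and $f^\star=a^\star\mathbf 1_{\Omega^\star}$, and recall that $\nu^{(d)}=\nu$. Fix a constant $L\ge3$ with the following property. If $V$ is $\R^d$, or the region on one side of a $C$-Lipschitz graph, and $Q\in\cD_t$ meets $\overline V$, then $LQ\cap V$ contains a ball of radius $t/2$.

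\subsection{Proof of Proposition~\ref{prop:manifold}}

Fix a degree $n\le C$ for which $a$ satisfies \eqref{eq:sums}. For $Q\in\cD_t$, put
\[
\mu_Q=\int_Qf,\qquad\tilde\mu_Q=\int_{LQ}(f+f^\star),\qquad e_Q=E_n(a,LQ).
\]
Call $Q$ \emph{heavy} if $\mu_Q>C_1e_Q$, where $C_1\ge2$ is a constant chosen below. Let $H_t$ be the union of the heavy cubes. The first claim follows from \eqref{eq:sums}. For the second it suffices, again by \eqref{eq:sums}, to prove that every heavy cube satisfies
\begin{equation}\label{eq:heavy}
\mu_Q\,\big(t\wedge\sup_Q|u|\big)\le Ct^{\beta+1}\tilde\mu_Q+Ct\,N_t(\nu,LQ).
\end{equation}

A heavy cube meets $\Omega$. By Lemma~\ref{lem:model}(iii), there is a ball $B'\subset LQ\cap\Omega$ of radius $ct$ with $N_t(\nu_G,B')\le CN_t(\nu,LQ)$. Let $\omega$ be a bump on $B'$, and let $A$ be a best approximation of $a$ in $L^1(LQ)$. Then $\|A\|_{L^1(LQ)}\ge\mu_Q-e_Q\ge\mu_Q/2$. On $B'$ we have $f=|a|\ge|A|-|a-A|$.

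Let $V$ be a vector polynomial of degree at most $\lceil\beta\rceil$ with $\sup_{LQ}|V|=1$. By \eqref{eq:poly},
\begin{equation}\label{eq:coercive}
\int\omega|V|^2f\ge c\|A\|_{L^1(LQ)}-e_Q\ge c\,\mu_Q ,
\end{equation}
provided that $C_1$ is large enough. In particular $\int\omega f\ge c\mu_Q$.

Put $R=L\sqrt d$ and $y_0=g(x_Q)$. On $LQ$, the maps $g$ and $g^\star$ stay within $Rt$ of their values at $x_Q$. We distinguish two cases.

\emph{Case $|u(x_Q)|\ge4Rt$.} The function $h=\omega(x)\zeta((y-y_0)/Rt)$ vanishes on the graph of $g^\star$. So $c\mu_Q\le\int\omega f=\int h\,d\nu_G\le CN_t(\nu,LQ)$, which gives \eqref{eq:heavy}.

\emph{Case $|u(x_Q)|<4Rt$.} Let $P,P^\star$ be the Taylor polynomials of $g,g^\star$ at $x_Q$ of degree $\lceil\beta\rceil$. Their errors on $LQ$ are at most $Ct^{\beta+1}$. Put $S=\sup_{LQ}|P-P^\star|$, so that $\sup_Q|u|\le S+Ct^{\beta+1}$. We may assume that $S>0$. Let $V=(P-P^\star)/S$ and
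\[
h(x,y)=\omega(x)\,\zeta\Big(\frac{y-y_0}{5Rt}\Big)\,\big\langle V(x),\,y-P^\star(x)\big\rangle .
\]
By \eqref{eq:poly}, $\|h\|_{\eta,t}\le Ct$. The cutoff in $y$ equals $1$ on both graphs above $LQ$. Using \eqref{eq:coercive}, we get
\[
CtN_t(\nu,LQ)\ge\int\omega f\,\langle V,g-P^\star\rangle-\int\omega f^\star\langle V,g^\star-P^\star\rangle\ge cS\mu_Q-Ct^{\beta+1}\tilde\mu_Q .
\]
This proves \eqref{eq:heavy}. \qed

\subsection{Proof of Proposition~\ref{prop:density}}

Suppose that $f-f^\star=w$ on an open set $V$, with $w\in\cN^\alpha_C$. Let $\mathcal Q(V)$ be the set of $Q\in\cD_t$ such that $LQ\cap V$ contains a ball of radius $t/2$. Apply Lemma~\ref{lem:model}(iii) to this ball, and then Lemma~\ref{lem:read} on the resulting ball $B'$. Since $\int\phi\,w=\int\phi(x)\,d\nu_G$, we get $\|w\|_{L^1(LQ)}\le CE_C(w,LQ)+CN_t(\nu,LQ)$. By \eqref{eq:sums},
\begin{equation}\label{eq:region}
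\sum_{Q\in\mathcal Q(V)}\|w\|_{L^1(LQ)}\le C\Delta_t .
\end{equation}

\emph{At most one boundary.} Suppose that at least one of $\Omega,\Omega^\star$ is $\R^d$. Up to a null set, $\R^d$ is the union of at most two regions as in the definition of $L$. On each of them $f-f^\star$ equals one of $a-a^\star$, $a$ and $-a^\star$. The claim follows from \eqref{eq:region}.

\emph{Two boundaries.} In this case no other group contains a half-sheet. By the previous case, Proposition~\ref{prop:manifold} and \eqref{eq:decomp}, the other groups satisfy $\|\nu_{G'}\|_{-\eta,t}\le C\Delta_t$. Subtracting them from $\nu$ gives
\begin{equation}\label{eq:alone}
\|\nu_G\|_{-\eta,t}\le C\Delta_t .
\end{equation}
Choose the sign so that $\langle\mathbf n,\pm\mathbf n^\star\rangle\ge0$, and take the last axis of $\R^d$ along the bisector of these two vectors. Then $\Omega=\{x_d>b(x')\}$, and $\Omega^\star$ is either $\{x_d>b^\star(x')\}$ or $\{x_d<b^\star(x')\}$. Put $V_+=\{x_d>b\vee b^\star\}$ and $V_-=\{x_d<b\wedge b^\star\}$.

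Suppose first that $\Omega^\star=\{x_d>b^\star\}$. By \eqref{eq:region}, $\int_{V_+}|f-f^\star|\le C\Delta_t$. On each vertical line, $f-f^\star$ has a constant sign outside $V_+$, because one of the two densities vanishes there. Hence
\[
\|f-f^\star\|_{L^1}\le2\int_{V_+}|f-f^\star|+\|W\|_{L^1(\R^{d-1})},\qquad W(x')=\int(f-f^\star)(x',x_d)\,dx_d .
\]
If $d=1$, then $W=\nu_G(\R^p)$ and \eqref{eq:alone} concludes. Let $d\ge2$. We have $\int f\,dx_d=\int_0^\infty\bar a(x',v)\,dv$, where $\bar a(x',v)=a(x',b(x')+v)$ belongs to $\cN^\alpha_C$ by Lemma~\ref{lem:stable}. For a cube $Q'$ of side $t$ in $\R^{d-1}$, approximate $\bar a$ by a polynomial on each cube $Q'\times[jt,(j+1)t)$, $j\ge0$, and integrate in $v$. Doing the same for $f^\star$ gives $\sum_{Q'}E_C(W,Q')\le Ct^\alpha$. Now apply Lemma~\ref{lem:read} on each $Q'$ and add up the test functions $\phi(x')$. We obtain $\|W\|_{L^1}\le Ct^\alpha+C\|\nu_G\|_{-\eta,t}\le C\Delta_t$.

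Suppose now that $\Omega^\star=\{x_d<b^\star\}$. On $V_+$ we have $f-f^\star=a$. So by \eqref{eq:region}, the sum of $\int_{LQ}f$ over the cubes that meet $\overline{V_+}$ is at most $C\Delta_t$. Testing a cutoff in $x$ that equals $1$ on $Q$ and is supported in $LQ$ gives
\[
\int_Qf^\star\le\int_{LQ}f+CN_t(\nu_G,LQ).
\]
By \eqref{eq:sums} and \eqref{eq:alone}, these cubes contribute at most $C\Delta_t$ to $\|f-f^\star\|_{L^1}$. The cubes that meet $\overline{V_-}$ are treated symmetrically. Any other cube, being connected, lies either in $\{b^\star<x_d<b\}$, where $f=f^\star=0$, or in $\Omega\cap\Omega^\star$. The cubes of the last kind are covered by \eqref{eq:region} with $w=a-a^\star$. \qed

\section{Proofs for tangent sheets}

\subsection{Comparison of atomic measures through their moments}

The next lemma is a multivariate form, for smooth test functions, of the moment comparison of \citet{wy}.

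\begin{lemma}\label{lem:atoms}
Let $\xi=\xi^+-\xi^-$, where $\xi^+$ and $\xi^-$ are nonnegative measures supported on at most $k$ and $l$ points of the closed ball of radius $2$ in $\R^{p-d}$. With $m=m(k,l)$, every $h$ satisfies
\[
\Big|\int h\,d\xi\Big|\le C\|h\|_m\sum_{|\kappa|\le m}\Big|\int y^\kappa\,d\xi\Big| .
\]
\end{lemma}

\begin{proof}
We may assume that $p>d$ and, by mollification, that $h$ is smooth with $\|h\|_m\le1$. Put
\[
I_j(y_0,\dots,y_j)=\int_{\{v_i\ge0,\ \sum v_i\le1\}}\nabla^jh\Big(y_0+\sum_{i=1}^jv_i(y_i-y_0)\Big)\,dv .
\]
For any nodes $y_0,\dots,y_{m-1}$, possibly repeated, the Newton form of Kergin interpolation \citep{micchelli} reads
\[
h(y)=\sum_{j<m}I_j(y_0,\dots,y_j)[y-y_0,\dots,y-y_{j-1}]+I_m(y_0,\dots,y_{m-1},y)[y-y_0,\dots,y-y_{m-1}].
\]
For nodes in the ball, this gives $h=P+\mathcal R$. Here $P$ is a polynomial of degree less than $m$ with coefficients bounded by $C$, and $|\mathcal R(y)|\le C\prod_{j<m}|y-y_j|$. It remains to bound $\int\mathcal R\,d\xi$.

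If $m=k+l-1$, then $\xi$ is supported on distinct points $y_0,\dots,y_m$ of the ball. Take the first $m$ of them as nodes, and let $e_j$ be the direction of $y_m-y_j$. Then
\[
\Big|\int\mathcal R\,d\xi\Big|\le C|\xi(\{y_m\})|\prod_{j<m}|y_m-y_j|=C\Big|\int\prod_{j<m}\langle e_j,y-y_j\rangle\,d\xi\Big| .
\]
If $m=2l$, let $z_1,\dots,z_l$ be points that carry $\xi^-$, and take each of them twice as a node. Then
\[
\Big|\int\mathcal R\,d\xi\Big|\le C\int\prod_j|y-z_j|^2\,d\xi^+=C\int\prod_j|y-z_j|^2\,d\xi .
\]
The case $m=2k$ is symmetric. In every case the bound is the integral of a polynomial of degree $m$ with bounded coefficients.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moments}}\label{app:moments}

Fix $Q\in\cD_t$. For $i\in G$, let $P_i$ be the Taylor polynomial of $g_i$ at $x_Q$, so that $|g_i-P_i|\le C_0t^{\beta+1}$ on $Q$. We may assume that $C_0t^{\beta+1}\le\epsilon$, since otherwise the claim is trivial. Put
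\[
e_Q=\sum_{i\in G}\Big(E_C(f_i,Q)+\frac{t^{\beta+1}}\epsilon\int_Qf_i\Big),\qquad X_Q=e_Q+\Big(\frac t\epsilon\Big)^MN_t(\nu^{(d)},Q).
\]
By \eqref{eq:sums}, it suffices to prove that
\begin{equation}\label{eq:goal}
\int_Q\Big|\sum_{i\in G}s_if_i(x)\,h(x,g_i(x))\Big|\,dx\le CX_Q .
\end{equation}

\emph{Step 1: clusters.} Link $i,j\in G$ when $|g_i(x_Q)-g_j(x_Q)|\le4\sqrt d\,t$, and let $J$ be a connected component. There is a cutoff $\zeta_J(y)$, supported in a ball of radius $Ct$, with $\|\zeta_J\|_{\eta,t}\le C$. It equals $1$ on $g_i(Q)$ for $i\in J$, and $0$ on $g_i(Q)$ for $i\in G\setminus J$.

Let $\Lambda\ge8$ be a constant, fixed in Step 3. By the pigeonhole principle, there is $\epsilon'\in[\epsilon,C\epsilon]$ such that none of the numbers $\sup_Q|P_i-P_j|$ lies in $(\epsilon',\Lambda\epsilon']$. Then $\sup_Q|P_i-P_j|\le\epsilon'$ defines an equivalence relation on $J$.

Let $I$ be a class, and let $P_0$ be the polynomial of one of its members. Label the elements of $J\setminus I$ as $1,\dots,j_0$, so that $D_j=\sup_Q|P_j-P_0|$ is nondecreasing. We have $j_0\le k+l-1$ and $D_j>\Lambda\epsilon'$. For $i\in I$, the map $v_i=(g_i-P_0)/\epsilon'$ satisfies $|v_i|\le2$ on $Q$.

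\emph{Step 2: weighted moments.} We introduce a polynomial weight that almost vanishes on the sheets of $J\setminus I$. For $|\kappa|\le m$, put
\[
W(x,y)=\prod_{j=1}^{j_0}\Big(\frac{|y-P_j(x)|}{D_j}\Big)^{q_j},\quad q_j=2^jm,\qquad\Pi_\kappa(x,y)=W(x,y)\Big(\frac{y-P_0(x)}{\epsilon'}\Big)^\kappa .
\]
These are polynomials, since the $q_j$ are even. The exponents are chosen so that
\[
m+\sum_{j'<j}q_{j'}\le q_j,\qquad m+\sum_{j\le j_0}q_j\le M .
\]
We need three bounds.
\begin{itemize}
\item On the tube $\mathcal U=\{x\in Q,\ |y-P_0(x)|\le4\epsilon'\}$ we have $|y-P_j|\le2D_j$. So $|\nabla_y^rW|+|\nabla_y^r\Pi_\kappa|\le C\epsilon^{-r}$ there, for every $r$.
\item On $Q\times\operatorname{supp}\zeta_J$ we have $|\Pi_\kappa|\le C(t/\epsilon)^M$.
\item For $1\le j\le j_0$ and $x\in Q$, we have $|g_j-P_0|\le2D_j$ and $|g_j-P_{j'}|\le2D_j+D_{j'}$. The factors with $j'>j$ are thus bounded, and
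\[
|\Pi_\kappa(x,g_j(x))|\le C\Big(\frac{D_j}\epsilon\Big)^{m+\sum_{j'<j}q_{j'}}\Big(\frac{C_0t^{\beta+1}}{D_j}\Big)^{q_j}\le C\,\frac{t^{\beta+1}}\epsilon .
\]
\end{itemize}
Define the moments of the class $I$, without and with the weight:
\[
Y_\kappa(x)=\sum_{i\in I}s_if_i(x)\,v_i(x)^\kappa,\qquad\tilde Y_\kappa(x)=\sum_{i\in I}s_if_i(x)\,\Pi_\kappa(x,g_i(x)).
\]
Replace $g_i$ by $P_i$, and then $f_i$ by its best polynomial approximation. By the first bound,
\begin{equation}\label{eq:momentapprox}
E_C(Y_\kappa,Q)+E_C(\tilde Y_\kappa,Q)\le Ce_Q .
\end{equation}

Let $B'\subset Q$ be given by Lemma~\ref{lem:model}(iii), and let $\phi\in C_c^\infty(B')$ be given by Lemma~\ref{lem:read} for $w=\tilde Y_\kappa$. Put $h_0=\phi(x)\zeta_J(y)\Pi_\kappa(x,y)$. The second bound and \eqref{eq:poly} give $\|h_0\|_{\eta,t}\le C(t/\epsilon)^M$. The third bound gives $|\int h_0\,d\nu_G-\int\phi\,\tilde Y_\kappa|\le Ce_Q$. Therefore
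\begin{equation}\label{eq:weighted}
\|\tilde Y_\kappa\|_{L^1(Q)}\le CX_Q\qquad(|\kappa|\le m).
\end{equation}

\emph{Step 3: removing the weight.} Each polynomial $|P_j-P_0|^2/D_j^2$ has supremum $1$ on $Q$. By \eqref{eq:poly}, their product is at least $c_0^2$ on some ball $B''\subset Q$ of radius $ct$, where $c_0\in(0,1]$ does not depend on $\Lambda$. Thus $|P_j-P_0|\ge c_0D_j$ on $B''$ for every $j$. We take $\Lambda=8/c_0$. Then $|y-P_j|\ge c_0D_j/2$ on the part of $\mathcal U$ above $B''$, and so $W\ge c$ there.

For $x\in B''$, apply Lemma~\ref{lem:atoms} to the measure
\[
\sum_{i\in I}s_if_i(x)\,W(x,g_i(x))\,\delta_{v_i(x)},
\]
whose moments are the $\tilde Y_{\kappa'}(x)$. As test function take $v\mapsto v^\kappa\zeta(v/2)/W(x,P_0(x)+\epsilon'v)$, whose norm $\|\cdot\|_m$ is at most $C$. We get $|Y_\kappa(x)|\le C\sum_{|\kappa'|\le m}|\tilde Y_{\kappa'}(x)|$ on $B''$. Lemma~\ref{lem:read} on $B''$, together with \eqref{eq:momentapprox} and \eqref{eq:weighted}, yields $\|Y_\kappa\|_{L^1(Q)}\le CX_Q$.

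\emph{Step 4: conclusion.} For each $x\in Q$, the function $v\mapsto h(x,P_0(x)+\epsilon'v)$ has norm $\|\cdot\|_m$ at most $C$. Lemma~\ref{lem:atoms}, applied to $\sum_{i\in I}s_if_i(x)\delta_{v_i(x)}$, gives
\[
\Big|\sum_{i\in I}s_if_i(x)\,h(x,g_i(x))\Big|\le C\sum_{|\kappa|\le m}|Y_\kappa(x)| .
\]
Integrating over $Q$ and summing over the classes $I$ and the components $J$ proves \eqref{eq:goal}. \qed

\subsection{Proof of Proposition~\ref{prop:square}}\label{app:square}

If $\eta<\beta+2$, then $\|\nu\|_{-(\beta+2)}\le C\delta$, and the claim follows from the case $\eta=\beta+2$. So assume that $\eta\ge\beta+2$. Put $\tau=\delta^{1/(\beta+\eta)}$ and $A=\tau^{\beta+2-\eta}\ge1$. We build a smooth substitute for $|y-g^\star(x)|^2$ on $\mathcal B=B(0,K+2)$, in the manner of Whitney's extension.

Let $\Gamma$ be the graph of $g^\star$. Every closed set has a regularized distance: a function that is smooth off the set, comparable to the distance, and whose derivatives of order $j$ are $O(\dist^{1-j})$ \citep[Chapter VI, Theorem 2]{stein}. Take the regularized distance to $\Gamma\times\{0\}$ in $\R^{p+1}$ and evaluate it at $(z,\tau)$. This gives a smooth function $\ell(z)$ with
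\[
c\,\ell(z)\le\tau+|y-g^\star(x)|\le C\ell(z),\qquad|\nabla^j\ell|\le C_j\ell^{1-j}.
\]
Let $P_v$ be the Taylor polynomial of $g^\star$ at $v\in\R^d$, and put $H_v(z)=|y-P_v(x)|^2$. Let $\varrho$ be a smooth probability density supported in the unit ball of $\R^d$. For a small constant $c_1$, define
\[
h(z)=\int H_v(z)\,w(z,v)\,dv,\qquad w(z,v)=\big(c_1\ell(z)\big)^{-d}\varrho\Big(\frac{x-v}{c_1\ell(z)}\Big).
\]

\emph{Size of $h$.} If $z\in\mathcal B$ and $w(z,v)\ne0$, then
\[
|P_v(x)-g^\star(x)|\le C(c_1\ell)^{\beta+1}\le C\tau^{\beta+1}+\tfrac12|y-g^\star(x)|,
\]
provided that $c_1$ is small enough. Hence $|y-g^\star(x)|^2\le8h+C\tau^{2\beta+2}$ on $\mathcal B$, and $h\le C\tau^{2\beta+2}$ on $\Gamma\cap\mathcal B$. It follows that
\begin{equation}\label{eq:size}
\int|y-g^\star(x)|^2\,d\nu^+\le8\int h\,d\nu+C\tau^{2\beta+2}.
\end{equation}

\emph{Regularity of $h$.} Let $z=(x,y)\in\mathcal B$, and let $r\le C$ and $v$ satisfy $\ell(z)\le Cr$ and $|v-x|\le Cr$. The polynomial $H_v-H_x=\langle P_x-P_v,\,2y-P_x-P_v\rangle$ is $O(r^{\beta+2})$ on $B(z,r)$. Since $r\ge c\tau$, \eqref{eq:poly} gives
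\begin{equation}\label{eq:jets}
|\nabla^j(H_v-H_x)(z)|\le Cr^{\beta+2-j}\le CAr^{\eta-j}.
\end{equation}
With $x$ fixed, we have $h-H_x=\int(H_v-H_x)\,w(\cdot,v)\,dv$, and $\int|\nabla_z^jw(z,v)|\,dv\le C\ell(z)^{-j}$. Put $n=\lceil\eta\rceil-1$. Leibniz's rule and \eqref{eq:jets} with $r=\ell(z)$ give
\begin{equation}\label{eq:jets2}
|\nabla^j(h-H_x)(z)|\le CA\,\ell(z)^{\eta-j}\qquad(j\le n+1).
\end{equation}
The derivatives of the polynomials $H_x$ are uniformly bounded on $\mathcal B$. So $|\nabla^jh|\le CA$ there for $j\le n$.

Now let $z,z'\in\mathcal B$, with first coordinates $x,x'$, and let $r=|z-z'|$. If $r\le c\ell(z)$, then $\ell$ is comparable to $\ell(z)$ on the segment $[z,z']$. By \eqref{eq:jets2} and $\eta\le n+1$, we have $|\nabla^{n+1}h|\le CAr^{\eta-n-1}$ on this segment. If $r>c\ell(z)$, then $\ell(z),\ell(z')\le Cr$. We pass from $\nabla^nh(z)$ to $\nabla^nh(z')$ through $\nabla^nH_x(z)$, $\nabla^nH_x(z')$ and $\nabla^nH_{x'}(z')$, using \eqref{eq:jets} and \eqref{eq:jets2}. In both cases
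\[
|\nabla^nh(z)-\nabla^nh(z')|\le CAr^{\eta-n}.
\]

After multiplication by a fixed cutoff, supported in $\mathcal B$ and equal to $1$ on the support of $\nu$, we thus have $\|h\|_\eta\le CA$. Hence $\int h\,d\nu\le CA\delta=C\tau^{2\beta+2}$, and \eqref{eq:size} completes the proof. \qed

\end{document}
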